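\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Alt}{Alt}

\title{Van der Waerden's problem for systems of polynomial equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X/\Q$ be a smooth projective variety of dimension $r$. We count systems of $r$ integral forms whose common zeros on $X$ are not permuted by the full symmetric group. If the degrees are large, the proportion of such systems among those of height at most $H$ is asymptotic to a constant times $H^{-re}$, where $e$ is the least degree of a closed point of $X$. For $r$ equations in $r$ unknowns the proportion thus has order $H^{-r}$, and almost every exception has a rational solution. The proof combines a bound for exponential sums over complements of discriminants, a Bertini theorem for monodromy along curves of bounded degree, and the determinant method.
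\end{abstract}

\maketitle

\section{Introduction}

Suppose that the solutions of an enumerative problem depend on $N$ integer parameters, each of size at most $H$. By Hilbert's irreducibility theorem, their Galois group is nearly always as large as the geometry permits. Van der Waerden's problem is to determine how often it is smaller. Among the known results are the following.

\begin{itemize}
\item For an arbitrary family, the large sieve of Cohen \cite{Cohen} and Serre \cite{Serre} bounds the number of exceptions by $O(H^{N-1/2}\log H)$. No bound for general thin sets can save more than one power of $H$, because a thin set may contain a hyperplane.

\item For monic polynomials of degree $n\geq 3$ in one variable, the reducible ones number $\asymp H^{n-1}$ by van der Waerden \cite{vdW}, and Chela \cite{Chela} found the asymptotic formula. Bhargava \cite{Bhargava} proved van der Waerden's conjecture that there are $O(H^{n-1})$ exceptions altogether. Anderson, Chow, Dietmann, Hokken, Koymans, Lemke Oliver, Sawin and Shusterman \cite{A+} showed for $n\geq40$ that the irreducible exceptions are of smaller order, by way of a Chowla-type estimate over finite fields which they prove topologically. The remaining degrees were treated in work reported by Entin (see \cite[\S1.1]{BenPorath}). Ben-Porath \cite{BenPorath} bounds the irreducible exceptions by $O(H^{\lceil n/2\rceil+1})$ for $n\geq 6$, using the uniform Bombieri--Lang theorem of Alp\"oge et al.

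\item For reciprocal polynomials, Anderson, Bertelli and O'Dorney \cite{ABO} showed that the exceptional proportion has order $H^{-1}\log H$. For the $27$ lines on a cubic surface, O'Dorney \cite{OD} bounds the proportion by $O(H^{-20/21+\epsilon})$, conjectures that it is $H^{-4+o(1)}$, and suggests the study of other classical enumerative problems.
\end{itemize}

Here we take up the enumerative problem of B\'ezout's theorem. Let $X\subset\PP^M_\Q$ be a smooth, geometrically integral closed subvariety of dimension $r\geq1$. Let $S=\bigoplus_dS_d$ be the quotient of $\Z[x_0,\dots,x_M]$ by the ideal of $X$. Given degrees $d_1,\dots,d_r$, put
\[
V=S_{d_1}\times\dots\times S_{d_r},\qquad N=\rk V,\qquad D=d_1\cdots d_r\deg X,
\]
and fix any norm on $V_\R$. A \emph{system} $f=(f_1,\dots,f_r)\in V$ has a zero scheme $Z_f\subset X$. We call $f$ \emph{exceptional} unless $Z_f$ consists of $D$ distinct geometric points on which $\mathrm{Gal}(\overline\Q/\Q)$ induces the full symmetric group $\fS_D$. Write $E(H)$ for the number of exceptional $f\in V$ with $\|f\|\leq H$.

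\begin{thm}\label{thm:main}
There is an integer $d_0$, depending only on $X$, such that for $d_1,\dots,d_r\geq d_0$ we have
\[
E(H)=cH^{N-re}+O(H^{N-re-\delta}).
\]
The quantities in this formula are as follows.
\begin{itemize}
\item $e$ is the least degree of a closed point of $X$.
\item $\delta=1$ if $r\geq2$, and $\delta=1/2$ if $r=1$.
\item $c>0$ is the convergent sum
\[
c=\sum_{Z}c_Z,\qquad c_Z=\frac{\vol\{f\in L_Z\otimes\R:\|f\|\leq1\}}{\det L_Z},
\]
where $Z$ runs over the closed points of $X$ of degree $e$, and $L_Z\subset V$ is the lattice of systems vanishing on $Z$.
\end{itemize}
\end{thm}

For $X=\PP^r$ with $r\geq2$ and the supremum norm, we are counting systems of $r$ polynomials in $r$ unknowns with coefficients in $[-H,H]$. The theorem then gives $cH^{N-r}+O(H^{N-r-1})$ exceptions, with the main term coming from systems that have a rational solution. To our knowledge, no bound saving more than one power of $H$ was previously known for this count. For $X=\PP^1$ the theorem is a non-monic version of results quoted above, and we claim nothing new in that case.

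Since $re$ can be arbitrarily large, Theorem \ref{thm:main} requires an arbitrarily large saving for the systems that have no small factor.

\begin{thm}\label{thm:saving}
For every $k\geq1$ there are integers $K$ and $d_0$, depending only on $X$ and $k$, with the following property. If $d_1,\dots,d_r\geq d_0$, then for all but $O(H^{N-k})$ of the exceptional $f$ with $\|f\|\leq H$, the scheme $Z_f$ contains a closed point of degree less than $K$. In particular, only $O(H^{N-k})$ of them define a number field of degree $D$.
\end{thm}

Our values of $d_0$ are very large. The problem remains open for small degrees, and our results do not cover the conjecture of \cite{OD}.

The proof separates the alternating group $\fA_D$ from the subgroups of large index. For $\fA_D$ we use Heath-Brown's square sieve \cite{HBsquare} with iterated $q$-van der Corput differencing, as in Graham and Ringrose \cite{GR}; Pierce \cite{Pierce} has combined the square sieve with such differencing before. This reduces matters to a complete sum of Chowla type, as happens in one variable in \cite{A+}. We bound the sum by restricting to a linear space made up entirely of highly singular systems.

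For the other groups we cut $V$ into slices of bounded dimension and apply the determinant method of Heath-Brown \cite{HBdet} and Broberg \cite{Broberg}, iterated as by Ellenberg, Lawrence and Venkatesh \cite{ELV}. Slicing a Galois quotient is also the strategy of \cite{BenPorath}, but we use no form of Bombieri--Lang. What has to be controlled is the monodromy along every curve of bounded degree in a slice. We do this with a higher moment version of the random slicing method of Poonen and Slavov \cite{PS}.

\medskip{\bf Outline.}
Section \ref{sec:space} sets up the space of systems. Section \ref{sec:sums} bounds the complete sums, and Section \ref{sec:sieve} applies the bound to $\fA_D$. Section \ref{sec:curves} treats curves of bounded degree and the determinant method. Theorems \ref{thm:saving} and \ref{thm:main} are proved in Section \ref{sec:proofs}.

We say that \emph{the degrees are large} if $\min d_i$ exceeds a bound depending only on $X$ and on the auxiliary integers in the statement at hand. Implied constants may depend on $X$, the degrees, the norm and those integers.

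\section{The space of systems}\label{sec:space}

Fix an even $N_0$ such that $\operatorname{Proj}S$ is smooth over $\Z[1/N_0]$ with geometrically integral fibres, and regard $V$ as an affine space over this ring. A point of $Z_f$ is \emph{multiple} if the Jacobian determinant of $f$ on $X$ vanishes there. This includes all non-isolated points. Let $U\subset V$ be the open set of systems without multiple points. The universal zero scheme is finite \'etale of degree $D$ over $U$, so each $f\in U(\Q)$ has a Galois group $G_f\leq\fS_D$, defined up to conjugacy.

We use two standard facts repeatedly.
\begin{itemize}
\item[(I)] Over any field, forms of degree $d$ restrict surjectively to every finite subscheme of length at most $d+1$.
\item[(T)] A subvariety of $V_\C$ of codimension at least $k$ contains $O(H^{N-k})$ points $f\in V$ with $\|f\|\leq H$.
\end{itemize}

\begin{lem}\label{lem:multiple}
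Let $K\geq1$. If the degrees are large, the systems with at least $K$ multiple points have codimension at least $K$ in $V_\C$.
\end{lem}

\begin{proof}
Having a multiple point at $P$ is a condition of codimension $r+1$ on the $1$-jet at $P$. By (I), the jets at $K$ distinct points are independent. The points move in $rK$ dimensions.
\end{proof}

\section{Exponential sums over polynomial systems}\label{sec:sums}

For a prime $p\nmid N_0$ and $f\in U(\F_p)$, let $\sgn_p(f)$ be the sign of Frobenius acting on $Z_f(\overline\F_p)$. Put $\sgn_p(f)=0$ for the other $f\in V(\F_p)$. In this section we prove the following.

\begin{thm}\label{thm:sums}
Let $K,n\geq1$, and suppose that the degrees are large. For all $p\nmid N_0$ and all $h_1,\dots,h_n\in V(\F_p)$ whose last components $h_{1,r},\dots,h_{n,r}$ are pairwise distinct,
\[
\sum_{f\in V(\F_p)}\ \prod_{j=1}^n\sgn_p(f+h_j)\ll p^{N-K/2}.
\]
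\end{thm}

We first work over $\C$. Fix $h_1,\dots,h_n\in V_\C$ with distinct last components, and put
\[
U_h=\{f\in V_\C: f+h_j\in U\text{ for all }j\}.
\]
Let $\cL$ be the rank one local system on $U_h$ given by the product of the signs of the monodromy on the $n$ sets $Z_{f+h_j}$. Embed $V_\C$ in $\PP=\PP(V_\C\oplus\C)$ by $f\mapsto[f:1]$, and let $\iota\colon U_h\to\PP$ be the inclusion.

\subsection{A linear space of singular systems}
Choose distinct points $a_1,\dots,a_{2K}\in X(\C)$, at each of which the forms $h_{j,r}$ take $n$ distinct values. Let $V'\subset V_\C$ be the space of systems with $f(a_i)=0$ and $df_r(a_i)=0$ for all $i$. Put $\mu=(K+r+2)^r$ and $z=3K\mu$.

\begin{lem}\label{lem:Lambda}
There is a $K$-dimensional subspace $\Lambda\subset V'$ such that, for every nonzero $f\in\Lambda$:
\begin{itemize}
\item $Z_f$ is finite, and the multiplicities of its multiple points add up to at most $z$;
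\item at least $K$ of the $a_i$ have multiplicity exactly $2$ in $Z_f$.
\end{itemize}
\end{lem}

\begin{proof}
We show that each of three conditions defines a cone of codimension at least $K$ in $V'$. A general $K$-dimensional subspace then meets these cones only at the origin, and has the stated properties.

The first condition is that $K$ of the $a_i$ have multiplicity greater than $2$. At each $a_i$ this is a proper closed condition on the permitted $2$-jets, and these jets are independent by (I).

The second is that $f$ has $K$ multiple points outside $\{a_i\}$. Here the proof of Lemma \ref{lem:multiple} applies.

The third is that some point has multiplicity greater than $\mu$, possibly infinite. At a given point, with local coordinates $y_1,\dots,y_r$ and maximal ideal $\mathfrak m$, this says that $\dim\mathcal O/(f,\mathfrak m^{\mu+1})>\mu$. It therefore defines a closed cone in the space of $\mu$-jets. Consider the span of the $K+r$ jets
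\[
(y_1^t,\dots,y_r^t),\qquad 3\leq t\leq K+r+2.
\]
A nonzero element whose lowest term has degree $t$ has multiplicity $t^r\leq\mu$. So the cone meets this span only at the origin. It follows that the cone has codimension at least $K+r$, both among all jets and among the jets permitted at an $a_i$. Now apply (I) and let the point vary over $X$.
\end{proof}

\subsection{Local cohomology at infinity}

\begin{prop}\label{prop:local}
For every nonzero $f_*\in\Lambda$, the stalk of $R^b\iota_*\cL$ at $[f_*:0]$ vanishes for $b<K$.
\end{prop}

\begin{proof}
The projection from the punctured cone to $\PP$ is locally a product. We may therefore work near $(f_*,0)\in V_\C\oplus\C$, with
\[
\widehat U=\{(f,\varepsilon):\varepsilon\neq0,\ f+\varepsilon h_j\in U\text{ for all }j\}.
\]
Let $b_1,\dots,b_K$ be points among the $a_i$ of multiplicity $2$ in $Z_{f_*}$. Choose linear forms $\lambda,\lambda'$ such that $\lambda$ has no zero on $Z_{f_*}$ and $u=\lambda'/\lambda$ separates the points of $Z_{f_*}$. We dehomogenize using $\lambda$.

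\emph{Step 1: separating the other multiple points.}
For $(f,\varepsilon)$ near $(f_*,0)$, let $Z_j(f,\varepsilon)$ be the part of $Z_{f+\varepsilon h_j}$ lying near the multiple points of $f_*$ other than the $b_i$. These schemes form a finite flat family of length at most $z$. The polynomial
\[
\omega(f,\varepsilon;t)=\prod_{j=1}^n\det\bigl(t-u\mid\mathcal O_{Z_j(f,\varepsilon)}\bigr)
\]
has degree at most $nz$ and holomorphic coefficients. By Cayley--Hamilton, $\omega(f,\varepsilon;u)$ vanishes on every $Z_j(f,\varepsilon)$. Moreover $\omega(f_*,0;u(b_i))\neq0$.

Let $\beta=(f,\varepsilon)$ range near $(f_*,0)$ in the subspace $f_r(b_1)=\dots=f_r(b_K)=0$. For $\tau\in\C^K$, let $\xi_\tau$ be the polynomial of degree less than $K$ with $\xi_\tau(u(b_i))=\tau_i$. Since we may assume $d_r\geq nz+K$, we can define
\[
\Theta(\beta,\tau)=\bigl(f+(0,\dots,0,\lambda^{d_r}\omega(\beta;u)\xi_\tau(u)),\ \varepsilon\bigr).
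\]
The differential of $\Theta$ at the base point is invertible, so $(\beta,\tau)$ are local coordinates. The scheme $Z_j(\Theta(\beta,\tau))$ contains $Z_j(\beta)$ and has the same length. Hence $\varepsilon$ and all the $Z_j$ depend only on $\beta$.

\emph{Step 2: the double points.}
For $f$ near $f_*$, the equations $f_1=\dots=f_{r-1}=0$ define a smooth curve near $b_i$. On this curve $f_r$ has one critical point near $b_i$, which is nondegenerate; let $v_i(f)$ be the critical value. The two zeros of $f$ near $b_i$ are distinct exactly when $v_i(f)\neq0$, and a small loop around $v_i=0$ exchanges them.

Since $df_{*,r}(b_i)=0$, the differential of $v_i$ at $f_*$ is $g\mapsto g_r(b_i)$. So we may use $(\beta,v)$ as coordinates, where $v=(v_1,\dots,v_K)$. Also
\[
v_i(f+\varepsilon h_j)=v_i+\varepsilon c_{ij},
\]
where $c_{ij}$ is holomorphic and takes the value $\gamma_{ij}=h_{j,r}(b_i)$ at the base point. For each $i$, the numbers $\gamma_{i1},\dots,\gamma_{in}$ are distinct. Let $\Xi$ be the open set of $\beta$ for which $\varepsilon\neq0$ and all $Z_j(\beta)$ are reduced. Locally,
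\[
\widehat U=\{(\beta,v):\beta\in\Xi,\ v_i+\varepsilon c_{ij}\neq0\text{ for all }i,j\}.
\]

\emph{Step 3: replacing $c_{ij}$ by $\gamma_{ij}$.}
Choose $\eta>0$ with $|\gamma_{ij}-\gamma_{ij'}|>4\eta$ for $j\neq j'$. Let $\rho\colon\C\to[0,1]$ be smooth, equal to $1$ on the disc of radius $\eta$ and to $0$ outside the disc of radius $2\eta$. Put
\[
v_i'=v_i+\varepsilon\sum_j\rho(v_i/\varepsilon+\gamma_{ij})\,(c_{ij}-\gamma_{ij})
\]
for $\varepsilon\neq0$, and $v_i'=v_i$ for $\varepsilon=0$. The derivatives of $v'-v$ with respect to $v$ are $O(|\varepsilon|+\max|c_{ij}-\gamma_{ij}|)$. On a small polydisc, the map $(\beta,v)\mapsto(\beta,v')$ is therefore continuous and injective. By invariance of domain it is a homeomorphism onto a neighbourhood of the base point.

Shrink the polydisc so that $|c_{ij}-\gamma_{ij}|<\eta/2$, which gives $|v_i'-v_i|\leq|\varepsilon|\eta/2$. If $\varepsilon\neq0$ and either $v_i+\varepsilon c_{ij}$ or $v_i'+\varepsilon\gamma_{ij}$ is less than $|\varepsilon|\eta/2$ in absolute value, then $\rho(v_i/\varepsilon+\gamma_{ij})=1$, and the two quantities are equal. Consequently
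\[
\widehat U=\{(\beta,v'):\beta\in\Xi,\ v_i'\neq-\varepsilon\gamma_{ij}\text{ for all }i,j\},
\]
and $\cL$ has monodromy $-1$ around each hypersurface $v_i'=-\varepsilon\gamma_{ij}$.

\emph{Step 4: the K\"unneth formula.}
The base point has a basis of neighbourhoods $\mathcal B\times\Delta^K$ in the coordinates $(\beta,v')$, where $\Delta$ is a disc containing every $-\varepsilon\gamma_{ij}$ with $\beta\in\mathcal B$. The intersection of such a neighbourhood with $\widehat U$ is a fibre bundle over $\mathcal B\cap\Xi$, whose fibre is a product of $K$ punctured discs. On this fibre, $\cL$ is an external product of $K$ nontrivial rank one local systems. None of the factors has an $H^0$, so the fibre has no cohomology in degrees below $K$. The Leray spectral sequence completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sums}}
We claim that
\begin{equation}\label{eq:vanish}
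H^b(U_h,\cL)=0\qquad(b<K).
\end{equation}
The argument is the sheaf-theoretic Lefschetz theorem for a non-generic linear section; compare \cite{GM}. Let $\Pi=\{[f:0]:0\neq f\in\Lambda\}\cong\PP^{K-1}$. There is an exact sequence
\[
H_c^b(\PP\setminus\Pi,R\iota_*\cL)\longrightarrow H^b(U_h,\cL)\longrightarrow H^b(\Pi,R\iota_*\cL).
\]
For $b<K$ the last group vanishes by Proposition \ref{prop:local}. The first group is dual to $H^{2N-b}(\PP\setminus\Pi,\iota_!\cL)$. Now $\PP\setminus\Pi$ is covered by $N-K+1$ affine open sets. By Artin vanishing and Mayer--Vietoris, constructible sheaves on it have no cohomology above degree $2N-K$. This proves \eqref{eq:vanish}. By Poincar\'e duality, $H^b_c(U_h,\cL)=0$ for $b>2N-K$.

Now let $h$ vary in the open subscheme of $V^n$, over $\Z[1/N_0]$, on which the last components are distinct. Take $\Q_2$-coefficients. The groups $H^b_c(U_h,\cL)$ are the stalks of constructible sheaves, so their dimensions are bounded. For $b>2N-K$ they vanish at all complex points. By Chevalley's theorem, they then vanish at all points of characteristic $p$, for all but finitely many $p$.

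For such $p$, the trace formula and Deligne's bound $p^{b/2}$ for the Frobenius eigenvalues on $H^b_c$ \cite{Deligne} give the theorem. The remaining primes are absorbed into the implied constant. \qed

\section{Systems with even Galois group}\label{sec:sieve}

\begin{prop}\label{prop:even}
Let $k\geq1$. If the degrees are large, then $O(H^{N-k})$ systems $f\in V\cap U(\Q)$ satisfy $\|f\|\leq H$ and $G_f\leq\fA_D$.
\end{prop}

\begin{proof}
Put $Q=H^{2/3}$, and let $\cP$ be the set of primes in $[Q,2Q]$, so that $\#\cP\gg H^{1/2}$. The complement of $U$ is defined by finitely many integer polynomials. If $f$ is counted, one of them takes a nonzero value of size $H^{O(1)}$ at $f$. Hence $\sgn_p(f)=1$ for all but $O(1)$ primes $p\in\cP$.

Fix a smooth, compactly supported $\phi\geq0$ on $V_\R$ which is at least $1$ on the unit ball. Our count is
\[
\ll(\#\cP)^{-4k}\sum_{f\in V}\phi(f/H)\Bigl(\sum_{p\in\cP}\sgn_p(f)\Bigr)^{4k}.
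\]
Expand the power. There are $O((\#\cP)^{2k})$ tuples in which no prime occurs exactly once, and they contribute $O(H^{N-k})$. It remains to show, with $t=4k-1$ and $p_0\notin\{p_1,\dots,p_t\}$, that
\[
A=H^{-N}\sum_{f\in V}F(f)\prod_{i=1}^t\sgn_{p_i}(f)\ll H^{-k},\qquad F(f)=\phi(f/H)\sgn_{p_0}(f).
\]

Identify $V$ with $\Z^N$, using bases of the $S_{d_i}$. Let $G$ be a real function supported on $\|f\|\ll H$, and let $|\psi|\leq1$ be periodic modulo some $p\in\cP$. Cauchy--Schwarz over the residue classes modulo $p$ gives
\[
\Bigl|H^{-N}\sum_fG(f)\psi(f)\Bigr|^2\ll\EE_{y}\Bigl|H^{-N}\sum_fG(f)G(f+py)\Bigr|.
\]
Here $y$ is uniform in $\Z^N\cap[-R,R]^N$, and $R$ is a fixed multiple of $H^{1/3}$. Differencing preserves the support of $G$ and the periodicity of its other factors. Applying this inequality for $p_1,\dots,p_t$ in turn, together with Jensen's inequality, we obtain
\begin{equation}\label{eq:cube}
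|A|^{2^t}\ll\EE_{y_1,\dots,y_t}\Bigl|H^{-N}\sum_f\prod_{\sigma\in\{0,1\}^t}F(f+h_\sigma)\Bigr|,\qquad h_\sigma=\sum_i\sigma_ip_iy_i.
\end{equation}

Put $K=3k2^t$. Suppose that two of the $h_\sigma$ have the same last component modulo $p_0$. As $2R<p_0$, this determines the last component of one $y_i$ from the other $y_{i'}$. Since $\rk S_{d_r}\geq d_r\geq K$, the event has probability $O(R^{-K})=O(H^{-K/3})$.

For the other tuples we apply Poisson summation modulo $p_0$. The weight $x\mapsto\prod_\sigma\phi(x+h_\sigma/H)$ has uniformly bounded support and derivatives, and $H/p_0\gg H^{1/3}$. So the nonzero frequencies contribute less than any fixed negative power of $H$. By Theorem \ref{thm:sums} with $n=2^t$, the zero frequency contributes $O(p_0^{-K/2})=O(H^{-K/3})$.

The right side of \eqref{eq:cube} is therefore $O(H^{-K/3})=O(H^{-k2^t})$, as required.
\end{proof}

\section{Curves of bounded degree}\label{sec:curves}

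Fix an integer $m\geq1$ and a nonzero linear form $\ell\in S_1$, and put
\[
W=\ell^{d_1-m}S_m\times\dots\times\ell^{d_r-m}S_m\subset V,\qquad w=\rk W,\qquad T=(2w(w+2))^w.
\]
Note that $w=r\rk S_m\geq m+1$, and that $w$ and $T$ do not depend on the degrees. A \emph{slice} is a coset of $W_\Q$ in $V_\Q$. The points of $V$ of norm at most $H$ lie in $O(H^{N-w})$ slices.

A \emph{test curve} is a closed irreducible curve $B\subset W_\C$ of degree at most $T$ passing through $0$. Its base locus
\[
\Sigma_B=\{P\in X_\C:b(P)=0\text{ for all }b\in B\}
\]
is a proper closed subset of $X_\C$. For $f\in V_\C$ and $j\geq2$, let $\Gamma_j(f,B)$ be the variety of tuples $(b,P_1,\dots,P_j)$ such that $b\in B$ and the $P_i$ are distinct points of $Z_{f+b}\setminus\Sigma_B$. It is locally defined by $rj$ equations in an irreducible variety of dimension $rj+1$. Each of its components therefore has dimension at least $1$.

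\subsection{Counting points over finite fields}

\begin{lem}\label{lem:moment}
Let $j\geq2$ and $K\geq1$, and suppose that the degrees are large in terms of $m$, $j$ and $K$. For each test curve $B$, the set of $f\in V_\C$ for which $\Gamma_j(f,B)$ is not an irreducible curve has codimension at least $K$.
\end{lem}

\begin{proof}
This set is constructible by \cite[\S9.7]{EGA}. Let $Y$ be an irreducible subvariety contained in it. Over $Y$, the variety $\Gamma_j(f,B)$ is empty, or has a component of dimension at least $2$, or has at least two components.

Choose a dominant quasi-finite map $Y_1\to Y$ over which the geometric components of the generic fibre are defined, and shrink $Y_1$ so that they spread out to geometrically irreducible components of all fibres. Spread everything out over a finitely generated subring of $\C$, and specialize at a general closed point. Let $\F_q$ run over the finite extensions of its residue field. By Lang--Weil, the points of $Y_1(\F_q)$ yield $\gg q^{\dim Y}$ systems $f\in V(\F_q)$ for which
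\[
\nu(f):=\#\Gamma_j(f,B)(\F_q)
\]
is either $0$ or at least $2q-O(q^{1/2})$. It is thus enough to prove that, for uniformly random $f\in V(\F_q)$,
\begin{equation}\label{eq:moment}
\EE\nu=q+O(q^{1/2}),\qquad \EE(\nu-\EE\nu)^{2K}\ll q^K.
\end{equation}
Indeed, \eqref{eq:moment} shows that $|\nu-q|>q/2$ has probability $O(q^{-K})$, whence $\dim Y\leq N-K$.

Fix homogeneous coordinates for each $P\in(X\setminus\Sigma_B)(\F_q)$. There are $q^r+O(q^{r-1/2})$ such points, and $B$ has $q+O(q^{1/2})$ points. By (I), the values $f(P)\in\F_q^r$ at any $2Kj$ of the points are independent and uniform. For each $P$, the linear map $b\mapsto b(P)$ vanishes at $0$ but not on all of $B$. It is therefore at most $T$-to-one on $B$.

Write $\nu=\sum_\alpha I_\alpha(f)$, where $\alpha=(b,P_1,\dots,P_j)$ has distinct $P_i$, and $I_\alpha(f)$ is the indicator of the conditions $f(P_i)=-b(P_i)$. Then $\EE I_\alpha=q^{-rj}$, which gives the first part of \eqref{eq:moment}.

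For the second part, let $f^{(1)},\dots,f^{(2K)}$ be independent copies of $f$. Then
\[
\EE(\nu-\EE\nu)^{2K}=\sum_{\alpha_1,\dots,\alpha_{2K}}\EE\prod_{s=1}^{2K}\bigl(I_{\alpha_s}(f)-I_{\alpha_s}(f^{(s)})\bigr).
\]
Join $s$ and $s'$ if $\alpha_s$ and $\alpha_{s'}$ share a point of $X$. A term whose graph has an isolated vertex is zero, so we may assume that there are at most $K$ connected components. Fix the pattern of coincidences among the points, and fix a choice of $g_s\in\{f,f^{(s)}\}$ for each $s$. There are $O(1)$ possibilities. The expectation $\EE\prod_sI_{\alpha_s}(g_s)$ is zero unless the conditions are consistent. If they are, it has one factor $q^{-r}$ for each distinct pair $(g_s,P)$ that occurs.

We choose the $\alpha_s$ one at a time, in such an order that each one, apart from the first in its component, shares a point with an earlier one. Every new point has $O(q^r)$ choices and brings a factor $q^{-r}$. For the first index in a component, $b$ has $O(q)$ choices. For a later index $s$, let $P$ be a point of $\alpha_s$ that has already appeared.
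\begin{itemize}
\item If the pair $(g_s,P)$ has already appeared, then $b(P)$ is prescribed, and $b$ has at most $T$ choices.
\item Otherwise the pair brings a further factor $q^{-r}$, which compensates for the $O(q)$ choices of $b$.
\end{itemize}
Each component thus contributes $O(q)$, and \eqref{eq:moment} follows.
\end{proof}

\subsection{A Bertini theorem for monodromy}

\begin{prop}\label{prop:bertini}
Let $k\geq1$. There is an integer $K$, depending only on $X$, $m$ and $k$, with the following property. Let $j\geq\max(6,T+1)$, and suppose that the degrees are large. Then there is a closed set $\cE\subset V_\C$ of codimension at least $k$, defined over $\Q$, such that every $f\notin\cE$ satisfies:
\begin{itemize}
\item[(a)] $Z_f$ is finite and has fewer than $K$ multiple points.
\item[(b)] For every test curve $B$, the set $Z_f\cap\Sigma_B$ has fewer than $K$ points.
\item[(c)] Let $B$ be a test curve, $b$ its geometric generic point, and $B'\to B$ a dominant map of irreducible curves of degree at most $T$. Then $\Omega=Z_{f+b}\setminus\Sigma_B$ is finite and has at least $j$ points, and the absolute Galois group of $\C(B')$ acts on it through a group containing $\Alt(\Omega)$.
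\end{itemize}
\end{prop}

The points of $Z_{f+b}$ outside $\Omega$ are the points of $Z_f\cap\Sigma_B$, which do not move with $b$.

\begin{proof}
The test curves are parametrized by a constructible subset of a Chow variety, whose dimension $\kappa$ depends only on $w$ and $T$. Put $K=k+\kappa$.

Fix $B$. Since $\dim\Sigma_B\leq r-1$, fact (I) shows that (b) fails in codimension at least $rK-(r-1)K=K$. By Lemma \ref{lem:moment}, $\Gamma_j(f,B)$ is an irreducible curve outside codimension $K$. Both failure conditions are constructible in the pair $(f,B)$. So the set of $f$ for which one of them occurs for some $B$ has codimension at least $k$. Adjoin the locus of Lemma \ref{lem:multiple}, and let $\cE$ be the closure of the union. It is stable under $\mathrm{Aut}(\C)$, hence defined over $\Q$. This gives (a) and (b).

In (c), the set $\Omega$ is finite by (a) and semicontinuity. A fibre of $\Gamma_j(f,B)\to B$ is finite or has dimension at least $j$, so the irreducible curve $\Gamma_j(f,B)$ dominates $B$. Hence $\#\Omega\geq j$, and the Galois group of $\C(B)$ is $j$-transitive on $\Omega$. By the classification of finite simple groups, every finite $6$-transitive group contains the alternating group \cite{Cameron}. Finally, $\Alt(\Omega)$ has no proper subgroup of index at most $T$, because $T<\#\Omega$.
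\end{proof}

\subsection{The determinant method}
We use the following theorem of Broberg \cite{Broberg}, in the form given in \cite[\S2]{ELV}. Let $Y\subset\PP^R_\Q$ be a geometrically irreducible closed subvariety of dimension $n\geq1$ and degree $\partial$. Then its rational points of height at most $H$ lie on $O(H^{(n+2)/\partial^{1/n}})$ proper hypersurface sections, defined over $\Q$ and of degree $O(1)$. The constants depend only on $R$ and $\partial$.

\begin{lem}\label{lem:det}
Let $\pi\colon Y\to V_\Q$ be a quasi-finite morphism from a quasi-projective $\Q$-scheme. Fix a slice, and consider the points $y\in Y(\Q)$ such that $\pi(y)$ lies in this slice, $\pi(y)\in V$, and $\|\pi(y)\|\leq H$. Uniformly in the slice, they lie on $O(H^{1/2})$ geometrically irreducible subvarieties $Y'\subset Y$, each of which is either a point or has the following property.

Through every $y\in Y'(\C)$ there is an irreducible curve $B'\subset Y'_\C$ which maps dominantly, with degree at most $T$, to $\pi(y)+B$ for some test curve $B$. If $y$ is general, $B'$ can be chosen smooth at $y$ with a general tangent direction.
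\end{lem}

\begin{proof}
By Zariski's main theorem, $Y$ is open in a scheme $\overline Y$ that is finite over the projective closure $\PP^N$ of $V_\Q$. Let $L$ be the pullback of $\mathcal O(1)$, and embed $\overline Y$ by the complete linear system of a very ample power $L^a$. Our points have height $O(H^a)$. The preimage of the closure of the slice is, as a set, a linear section of $\overline Y$. It therefore has $O(1)$ components, of bounded degree and of dimension at most $w$.

We refine this covering at most $w$ times. If a member is not geometrically irreducible, its rational points lie in the intersection of its geometric components, and we replace it by the components of that intersection. If a member is geometrically irreducible of dimension $n\geq1$ and has $L$-degree greater than $T$, then its degree in the embedding exceeds $a^nT$. Broberg's theorem replaces it by
\[
O\bigl(H^{(w+2)/T^{1/w}}\bigr)=O\bigl(H^{1/(2w)}\bigr)
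\]
subvarieties of smaller dimension. All degrees remain bounded. We end with $O(H^{1/2})$ varieties, each a point or of $L$-degree at most $T$.

Let $Y'$ be one of them, of dimension $n\geq1$. Intersect it with the preimage of a general linear space of codimension $n-1$ through $\pi(y)$. The result has pure dimension one and $L$-degree at most $T$. Take for $B'$ a component through $y$, restricted to $Y$. At a general point, $Y'$ is smooth and $\pi|_{Y'}$ is an immersion, which gives the last assertion.
\end{proof}

\section{Exceptional systems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:saving}}
Take $m=k$ and any $\ell$, so that $w\geq k+1$. Let $K$ and $\cE$ be given by Proposition \ref{prop:bertini}, with $j=\max(6,T+1)$. We may assume $D>2K$. By (T), we may discard the systems in $\cE$.

If $f\notin U(\Q)$, its multiple points form a nonempty Galois-stable set of fewer than $K$ points, so the conclusion holds. It also holds if $G_f$ has an orbit of size less than $K$. The case $G_f=\fA_D$ is covered by Proposition \ref{prop:even}. It remains to count the $f$ with $G_f$ conjugate to a given $G\leq\fS_D$ that does not contain $\fA_D$ and has no orbit of size less than $K$.

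Let $\widetilde U\to U_\Q\setminus\cE$ be the $\fS_D$-torsor of orderings of $Z_f$, and put $Y=\widetilde U/G$. Each of our systems lifts to $Y(\Q)$. Apply Lemma \ref{lem:det}, and suppose that some $Y'$ has positive dimension. Then we obtain a curve $B'$ along which the monodromy lies in a conjugate of $G$. By Proposition \ref{prop:bertini}(b) and (c), $G$ contains $\Alt(\Omega)$ for a set $\Omega$ of more than $D-K$ letters.

An orbit of $G$ missing $\Omega$ would have size less than $K$, so $G$ is transitive. The translates of $\Omega$ then cover all the letters, and any two of them meet. Their alternating groups generate $\fA_D$, which is a contradiction.

Each slice therefore contains $O(H^{1/2})$ of our systems, and the total is $O(H^{N-w+1/2})=O(H^{N-k})$. The last assertion of the theorem follows because $D>K$. \qed

\subsection{Systems with a small factor}
For a finite reduced subscheme $Z\subset X$, let $L_Z^{(d)}\subset S_d$ be the lattice of forms vanishing on $Z$. Thus $L_Z=\prod_iL_Z^{(d_i)}$. For a closed point $Z$ of degree $e$, define
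\[
\hgt(Z)=\det L_Z^{(e)},
\]
using a fixed Euclidean norm on $S_e\otimes\R$. Put $s=\rk S_e$, so that $s\geq e+1$.

\begin{prop}\label{prop:tail}
Let $n\geq e$, and suppose that the degrees are large. Consider the $f\in V$ with $\|f\|\leq H$ for which $Z_f$ contains a reduced $\Q$-subscheme $Z$ of degree $n$, where we require $\hgt(Z)>H$ if $n=e$. Their number is $O(H^{N-r(e+1)+1/2})$.
\end{prop}

\begin{proof}
Among $nM+1$ hyperplanes in general position, at least one misses any given $Z$. So we may fix $\ell$ and consider only those $Z$ on which $\ell$ has no zero. Take $m=e$, so that $w=rs$. Apply Proposition \ref{prop:bertini} with $k=r(e+1)$ and $j=\max(6,T+1,n+1)$, and discard $\cE$ by (T).

Let $Y$ parametrize the pairs $(f,Z)$, where $f\notin\cE$ and $Z$ is an unordered set of $n$ distinct points of $Z_f$. It is quasi-finite over $V_\Q$. We claim that $Z$ is constant on each variety $Y'$ of Lemma \ref{lem:det}.

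At the generic point of a curve $B'$, the set $Z$ is a Galois-stable subset of $Z_{f+b}$. Since $\Omega$ is a single orbit with more than $n$ points, $Z$ misses $\Omega$. Hence $Z$ lies in the fixed finite set $Z_f\cap\Sigma_B$, and it is constant along $B'$. At a general point of $Y'$ these curves have general tangent directions. So the map $(f,Z)\mapsto Z$ has zero differential on $Y'$, which proves the claim.

Thus only $O(H^{1/2})$ schemes $Z$ occur in each slice. Fix one of them. Two of our systems that lie in the slice and vanish on $Z$ differ by $(\ell^{d_i-e}g_i)_i$. Here the $g_i$ have norm $O(H)$ and belong to $A^{-1}L_Z^{(e)}$, where $A$ is the index of $W$ in $V\cap W_\Q$.

If $n>e$, then $L^{(e)}_Z$ has rank at most $s-e-1$ by (I). If $n=e$, it has rank $s-e$, and Minkowski's second theorem bounds the number of its points of norm $O(H)$ by
\[
O\bigl(H^{s-e}/\hgt(Z)+H^{s-e-1}\bigr).
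\]
In both cases each $g_i$ has $O(H^{s-e-1})$ possible values. The total is
\[
\ll H^{N-rs}\cdot H^{1/2}\cdot H^{r(s-e-1)}=H^{N-r(e+1)+1/2}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:heights}
Let $Z$ run over the closed points of degree $e$, and suppose that all $d_i\geq e$.
\begin{itemize}
\item[(a)] There are $O(H^{s^2})$ points $Z$ with $\hgt(Z)\leq H$.
\item[(b)] $L_Z$ has rank $N-re$, and has a basis of vectors of norm $O(\hgt(Z))$.
\item[(c)] $\det L_Z^{(d)}\gg\hgt(Z)^{d/e}$ for each fixed $d\geq e$.
\end{itemize}
\end{lem}

\begin{proof}
The successive minima of $L_Z^{(e)}$ are $\gg1$, so this lattice has a basis of vectors of norm $O(\hgt(Z))$. The ideal of $e$ points in $\PP^M$ is generated in degrees at most $e$. Hence $L_Z^{(e)}$ determines $Z$, which gives (a). For the same reason, monomial multiples of this basis span $L_Z^{(d_i)}\otimes\Q$. Together with (I), this gives (b).

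For (c), let $P_1,\dots,P_e$ be coordinate vectors for the geometric points of $Z$, and let $\Pi$ be the product of their absolute Weil heights. Let $\mathbf m_d$ be the vector of $e\times e$ minors of the matrix $(x^\alpha(P_i))_{i,\,|\alpha|=d}$, and let $H_d$ be its height. Duality for heights of subspaces \cite{Schmidt} gives $\det L_Z^{(d)}\asymp H_d$. Clearly $H_e\ll\Pi^e$.

At each place $v$, choose a linear form $\lambda$ over an algebraic closure of the completion, with coefficients of absolute value at most $1$, such that $|\lambda(P_i)|_v\geq c_v\|P_i\|_v$ for all $i$. We can take $c_v=1$ at the finite places and $c_v\gg1$ at the others. Evaluating at the $P_i$ the forms $\lambda^{d-e}x^\alpha$ with $|\alpha|=e$ shows that
\[
\|\mathbf m_d\|_v\geq c_v'\,\|\mathbf m_e\|_v\prod_i\|P_i\|_v^{d-e},
\]
again with $c_v'=1$ at the finite places and $c_v'\gg1$ at the others. Hence $H_d\gg H_e\Pi^{d-e}\gg H_e^{d/e}$.
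\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Put $\theta=N-r(e+1)+1/2$, and note that $\theta\leq N-re-\delta$. Let $\mathcal A$ be the set of $f\in V$ with $\|f\|\leq H$ that lie in $L_Z$ for some closed point $Z$ of degree $e$ with $\hgt(Z)\leq H$. Since $D>e$, every such $f$ is exceptional.

Conversely, apply Theorem \ref{thm:saving} with $k=r(e+1)$, and then Proposition \ref{prop:tail} for each $n$ with $e\leq n<K$. This shows that
\begin{equation}\label{eq:reduce}
E(H)=\#\mathcal A+O(H^{\theta}).
\end{equation}

We next compare $\#\mathcal A$ with the sum of the lattice point counts. A system lying in two of the $L_Z$ vanishes on a reduced scheme of degree $2e$, so by Proposition \ref{prop:tail} there are $O(H^\theta)$ such systems. Those with $Z_f$ finite lie in at most $D$ of the lattices. Those with $Z_f$ infinite number $O(H^{N-r(e+1)-s^2})$, by Lemma \ref{lem:multiple} and (T). Each of them lies in $O(H^{s^2})$ of the lattices with $\hgt(Z)\leq H$, by Lemma \ref{lem:heights}(a). Therefore
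\begin{equation}\label{eq:sum}
\#\mathcal A=\sum_{\hgt(Z)\leq H}\#\{f\in L_Z:\|f\|\leq H\}+O(H^\theta).
\end{equation}

By Lemma \ref{lem:heights}(b), the lattice $L_Z$ has a fundamental cell of diameter $O(\hgt(Z))$. So the summand in \eqref{eq:sum} equals
\[
c_ZH^{N-re}\bigl(1+O(\hgt(Z)/H)\bigr).
\]
We have $c_Z\asymp1/\det L_Z$. Parts (a) and (c) of Lemma \ref{lem:heights} then show that $\sum_Zc_Z\hgt(Z)$ converges once $d_1>e(s^2+1)$. In particular $c=\sum_Zc_Z$ converges, it is positive, and the terms with $\hgt(Z)>H$ contribute $O(1/H)$ to it.

The sum in \eqref{eq:sum} is thus $cH^{N-re}+O(H^{N-re-1})$, and the theorem follows from \eqref{eq:reduce}. \qed

\end{document}
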